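\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{On the acceleration of damped second-order gradient systems\\ for arbitrary smooth potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, in finite dimension, inertia accelerates the search for stationary points of every coercive $C^\infty$ potential $G$. No convexity, definability or Kurdyka--{\L}ojasiewicz inequality is assumed. Add to $G$ a random linear form of norm at most $\eps/2$ and consider
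\[
u''+\sqrt\eps\,u'+\nabla G(u)+\xi=0 .
\]
With high probability, the total time during which $\|\nabla G(u)\|\ge\eps$ is at most $\eps^{-1/2-o(1)}$. The same bound holds for Nesterov's method with a small fixed step. The exponent $1/2$ is the one known for convex functions, and it is optimal for these dynamics. Without any perturbation, Nesterov's method satisfies the bound $\eps^{-2/3-o(1)}$. The proofs use a Sard-type theorem in which the gradient is replaced by a Lipschitz multiplier built from a Lipschitz stratification.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{An overview of earlier results}

We study the damped second-order gradient system
\begin{equation}\label{HB}
u''(t)+\gamma(t)u'(t)+\nabla G(u(t))=0
\end{equation}
in $\R^N$, together with Nesterov's method \cite{N83} with step $s>0$ and frictions $\gamma_n\in[0,1]$,
\begin{equation}\label{NM}
x_{n+1}=y_n-s\nabla G(y_n),\qquad y_{n+1}=x_{n+1}+(1-\gamma_n)(x_{n+1}-x_n).
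\end{equation}
Three lines of work describe how fast these dynamics slow down.

\medskip\noindent\textbf{Tame potentials.}
For constant friction, bounded solutions of \eqref{HB} converge when $G$ is analytic \cite{HJ98} or definable in an o-minimal structure \cite{BBJ}. B\'egout, Bolte and Jendoubi \cite{BBJ} deform the total energy by the term $\lambda\la\nabla G(u),u'\ra$ and obtain a quasi-gradient system. The rate they find is that of a first-order system, and it is expressed through a desingularizing function of $G$. Results for vanishing friction can be found in \cite{CEG,HJ13}. A potential which is only $C^\infty$ may have no desingularizing function, and its bounded trajectories need not converge \cite{AGR,JP}.

\medskip\noindent\textbf{Convex potentials.}
Here a small friction gives a real gain. Call $x$ \emph{$\eps$-stationary} if $\|\nabla G(x)\|<\eps$. Gradient descent reaches such a point in $O(\eps^{-1})$ steps, and Nesterov's method in $O(\eps^{-2/3})$ steps \cite{SDJS}. After a small regularization of $G$, Nesterov's method needs only $O(\eps^{-1/2}\log\frac1\eps)$ steps \cite{N12}.

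\medskip\noindent\textbf{General smooth potentials.}
The energy identity gives the bound $O(\eps^{-2})$, which is sharp for gradient descent on unbounded domains \cite{CGT}. Safeguarded momentum methods reach the exponents $7/4$ and $5/3$ when the second, respectively third, derivatives are Lipschitz \cite{CDHS1,LL}. The exponent $7/4$ is also known for \eqref{HB} \cite{OMT} and for schemes without restarts \cite{Her,US}. These bounds are dimension-free. In that regime no deterministic first-order method does better than $\eps^{-8/5}$, however smooth $G$ is \cite{CDHS2}; see also \cite{Z}. In fixed dimension, special search procedures need fewer queries \cite{BM,HZ,ZSS}, but their analysis gives no information on \eqref{HB} or \eqref{NM}.

\medskip
In \cite{BBJ} it is asked how second-order systems are related to gradient systems, and how much depends on the geometry of the potential. We consider the quantitative side of these questions:
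\begin{itemize}
\item[--] \emph{Is the gain brought by inertia a consequence of convexity?}
\item[--] \emph{Which rates remain when the potential has no desingularizing function?}
\end{itemize}

\subsection{Main results}

Our answer is that, in finite dimension, smoothness alone gives the convex exponents, up to an arbitrarily small loss. Let $G\in C^\infty(\R^N)$ be coercive, and let the step $s$ be small and independent of $\eps$.
\begin{itemize}
\item[--] Take the friction $\sqrt\eps$ and add to $G$ a random linear form of norm at most $\eps/2$. With high probability, \emph{all but $\eps^{-1/2-o(1)}$ iterates of \eqref{NM} are $\eps$-stationary for $G$}. The same holds in continuous time (Theorem~\ref{main}).
\item[--] With no perturbation and $\gamma_n=\eps^{2/3}$, all but $\eps^{-2/3-o(1)}$ iterates are $\eps$-stationary. With $\gamma_n=(1+n)^{-p}$ and $p<1$, one has $\|\nabla G(y_n)\|\le n^{-1-p/2+o(1)}$ outside a set of density zero (Section~\ref{cons}).
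\item[--] For $C^k$ potentials there is an explicit bound, valid for every friction (Theorem~\ref{plain}).
\end{itemize}

\noindent The strategy is the following.
\begin{enumerate}
\item When the friction $\gamma$ is small, the deformation used in \cite{BBJ} is too weak to detect acceleration. We complement it by a term $\la X(u),u'\ra$, where $X$ is a Lipschitz field satisfying $\la X,\nabla G\ra\ge\kappa-|G-h|$. We prove that such a field exists with $\kappa$ comparable to the distance from the level $h$ to a small finite set (Theorem~\ref{sard}).
\item This field keeps the mean kinetic energy above a multiple of $\kappa$. Hence the energy crosses each gap of the finite set at the exponential rate $\gamma$, until $\kappa$ is of order $\gamma^2$ (Lemma~\ref{occ}).
\item For smaller energies we show that the pairs (position, linear perturbation) at which a trajectory can linger form a set of dimension essentially $N$ in $\R^{2N}$ (Proposition~\ref{traps}). For most perturbations a slow trajectory is thus confined to a small ball, where the second step can be repeated.
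\end{enumerate}

Several ideas are borrowed. The quantity $\la X(u),u'\ra$ is the classical virial, which is used with Euler-type fields in the study of instability \cite{Pal}. Passing from polynomials to $C^k$ functions by Taylor approximation on small balls is Yomdin's method \cite{Y,YC}. Generic linear perturbations are a standard device of Morse theory. The one deep result we use is the existence of uniformly Lipschitz stratifications, due to Halupczok and Yin \cite{HY} after Mostowski \cite{Mo} and Parusi\'nski \cite{Par}.

Our constants depend on $N$ and we do not estimate them. This is why there is no conflict with the dimension-free lower bounds quoted above.

\medskip\noindent\textbf{Notation.}
All balls $B(x,r)$ are closed, $B_r=B(0,r)$, and $R\ge1$. We write $\|G\|_k$ for the $C^k$ norm of $G$ on $B_R$, and $G_\xi=G+\la\xi,\cdot\ra$. The letters $c,C$ denote positive constants which may change from line to line.

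Section~\ref{geom} constructs the multipliers. Section~\ref{dyn} treats \eqref{HB} and \eqref{NM} in a common framework. The main theorems are proved in Section~\ref{res}, and Section~\ref{cons} lists consequences. The Appendix contains what we need about stratifications.

\section{Structural results: Lipschitz multipliers}\label{geom}

\begin{defi}[\textbf{Multipliers}]
Let $S\subset\R^N$, $h,\kappa\in\R$ and $\rho>0$. A \emph{multiplier for $G$ on $S$ at level $h$, of size $\rho$ and gain $\kappa$,} is a $1$-Lipschitz map $X:S\to B_\rho$ such that
\[
\la X(x),\nabla G(x)\ra\ge\kappa-|G(x)-h|\qquad\text{for all }x\in S.
\]
\end{defi}

Throughout this section $P$ is a polynomial of degree at most $k$. Unless otherwise stated, constants depend only on $N$ and $k$. In particular they do not depend on the coefficients of $P$.

\subsection{Vector fields tangent to a family of graphs}

Let either $m=1$ and $\phi(x)=1$, or $m=N+1$ and $\phi(x)=(1,x)$. For $\delta,\mu>0$ and $\theta\in\R^m$, put $P_\theta=P+\delta\la\theta,\phi\ra$ and
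\[
Z=\big\{(x,y,\theta)\in B_1\times\R\times\R^m;\ y=0\text{ or }y=\mu P_\theta(x)\big\}\cup\{(2e_1,0,0)\}.
\]
These sets are closed, have dimension $N+m$, and form a semi-algebraic family with parameters $(P,\delta,\mu)$. Let $Z^0\subset\dots\subset Z^{N+m}=Z$ be the stratification given by Theorem~\ref{HYthm}. For $a\in Z^j\setminus Z^{j-1}$, let $T_a$ be the tangent space of that manifold at $a$. The isolated point ensures that $Z^0\neq\emptyset$. Since the $Z^0$ are finite sets in a semi-algebraic family, they have at most $C$ points.

\begin{lem}\label{field}
Let $\theta\in\R^m$ and $b=(0,0,\theta)$. Let $j\ge1$, $a\in Z^j\setminus Z^{j-1}$ and $0<t\le\dist(a,Z^{j-1})$, and let $v=(v^x,v^y,v^\theta)\in T_a$ be a unit vector.
\begin{itemize}
\item[(i)] One has $t\|(v^x,v^y)\|\le C(1+\|a-b\|)$.
\item[(ii)] If $\mu(|P_\theta|+\|\nabla P_\theta\|)\le1$ on $B_1$, there is a $C$-Lipschitz map $X:B_1\to B_C$ with
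\[
\la X,\nabla P_\theta\ra\ge-\delta t\la v^\theta,\phi\ra-C\delta(1+\|a-b\|)-C|P_\theta|\quad\text{on }B_1.
\]
\end{itemize}
Moreover, $\dist(b,Z^m)\le C$ for every $\theta$.
\end{lem}

\begin{proof}
Lemma~\ref{ext} gives a $C$-Lipschitz field $V=(V^x,V^y,V^\theta)$, tangent to the strata, with $V(a)=tv$. The two hypersurfaces which make up $Z$ meet in a set of smaller dimension. Hence, on a dense subset of each of them, $T_a$ is the tangent space of that hypersurface. By continuity, for all $x\in B_1$,
\begin{equation}\label{tang}
V^y(x,0,\theta)=0,\qquad V^y(p)=\mu\la V^x(p),\nabla P_\theta(x)\ra+\mu\delta\la V^\theta(p),\phi(x)\ra,
\end{equation}
where $p=p(x)=(x,\mu P_\theta(x),\theta)$.

The function $\|x\|^2$ has a local maximum on $Z$ at $(e_i,0,\theta)$, so the $i$-th coordinate of $V^x$ vanishes there. It follows that $\|V^x(b)\|\le C$. Also $V^y(b)=0$. The Lipschitz bound between $a$ and $b$ now gives (i).

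For (ii), set $X(x)=V^x(p(x))$. The map $p$ is $2$-Lipschitz and $\|p-b\|\le2$, so $X$ is bounded and Lipschitz as claimed. The first identity in \eqref{tang} gives $|V^y(p)|\le C\mu|P_\theta(x)|$. Furthermore $\|V^\theta(p)-tv^\theta\|\le C(2+\|a-b\|)$. Dividing the second identity by $\mu$ gives (ii).

Finally put $d_j=\dist(b,Z^j)$, so that $d_{N+m}=0$. Let $j>m$ and let $a\in Z^j$ be nearest to $b$. If $a\notin Z^{j-1}$, then $T_a$ contains a unit vector with $v^\theta=0$, and (i) yields $\dist(a,Z^{j-1})\le C(1+d_j)$. So $d_{j-1}\le C(1+d_j)$ in all cases, and $d_m\le C$.
\end{proof}

\subsection{Multipliers away from a few levels}

\begin{thm}[\textbf{A Sard theorem with multipliers}]\label{sard}
Let $G\in C^k(\R^N)$ with $k\ge2$. Let $S\subset B_R$ be contained in a ball of radius $\ell$, and let $0<\rho\le\ell$ and $\delta\ge\rho^k$. There is a nonempty set $F\subset\R$ with at most $C(\ell/\rho)^N$ points such that, at every level $h$, $G$ has a multiplier on $S$ of size $\rho$ and gain
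\[
c\,\dist(h,F)-\delta .
\]
The constants depend only on $N$, $k$ and $\|G\|_k$.
\end{thm}

\begin{proof}
\textbf{Step 1.} We prove the statement for a polynomial $P$, with $S=B_1$, $\rho=\ell=1$, any $\delta>0$, and constants independent of $P$.

Take $m=1$ and $\theta=-h/\delta$, so that $P_\theta=P-h$. Let $\omega$ be the oscillation of $P$ on $B_1$. Choose $\mu$ so small that Lemma~\ref{field}(ii) applies whenever $|h-P(0)|\le2\omega$. Set
\[
F=\{P(0)\}\cup\{-\delta\theta';\ (x,y,\theta')\in Z^0\},\qquad \Delta=\dist(h,F).
\]
Let $A$ be a large constant. If $|h-P(0)|>2\omega$, then $|P-h|\ge\Delta/2$ on $B_1$. In that case, and also when $\Delta\le A\delta$, the field $X=0$ works for small $c$.

Otherwise $\dist(b,Z^0)\ge\Delta/\delta>A$, while some $a\in Z^1$ satisfies $\|a-b\|\le C$. For large $A$ we have $a\notin Z^0$, and $t=\Delta/(2\delta)$ is admissible in Lemma~\ref{field}. By (i), one of the two unit vectors of $T_a$ has $v^\theta\le-1/2$. Then (ii) gives
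\[
\la X,\nabla P\ra\ge\Delta/4-C\delta-C|P-h|,
\]
and it remains to divide $X$ by a constant.

\textbf{Step 2.} Let $(x_i)$ be a maximal $\rho/2$-separated subset of $S$. It has at most $C(\ell/\rho)^N$ points. Let $P_i$ be the Taylor polynomial of $G$ at $x_i$ of degree $k-1$. On $B_R\cap B(x_i,2\rho)$,
\begin{equation}\label{taylor}
|G-P_i|+\rho\|\nabla G-\nabla P_i\|\le C\rho^k .
\end{equation}
Apply Step 1 to $P_i(x_i+\rho\,\cdot)$ and rescale. This gives sets $F_i$ with at most $C$ points, and multipliers $X_i$ for $P_i$ on $B(x_i,\rho)$ of size $\rho$ and gain $c\dist(h,F_i)-\delta$. Let $F=\bigcup_iF_i$.

The functions $\psi_i=(1-\|\cdot-x_i\|/\rho)_+$ have bounded overlap, and $\sum\psi_i\ge1/2$ on $S$. So $\chi_i=\psi_i/\sum_l\psi_l$ is $C/\rho$-Lipschitz on $S$. The field $X=\sum\chi_iX_i$ is therefore $C$-Lipschitz, with values in $B_\rho$. By \eqref{taylor},
\[
\la X,\nabla G\ra\ge c\dist(h,F)-C\delta-|G-h|\quad\text{on }S.
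\]
Dividing $X$ by a constant completes the proof.
\end{proof}

\subsection{Multipliers away from a few traps}

Fix $\sigma>0$. An \emph{$r$-box} is a set $B(x,r)\times B(\xi,\sigma r)\subset\R^{2N}$.

\begin{defi}[\textbf{Traps}]
A pair $(\bar x,\xi)$ is an \emph{$r$-trap} of $P$ if there is a level $h$ at which $P+\la\xi,\cdot\ra$ has no multiplier on $B(\bar x,r)$ of size $r$ and gain $\sigma r^2$.
\end{defi}

If $r'<r$, every $r'$-trap is an $r$-trap, since a multiplier can be restricted and multiplied by $r'/r$.

\begin{prop}[\textbf{Traps are rare}]\label{traps}
Let $\eta>0$ and $0<r\le1$. The $r$-traps of $P$ lying in a given $1$-box can be covered by $Cr^{-N-\eta}$ $r$-boxes, where $C$ depends only on $N$, $k$ and $\eta$.
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $\sigma=1$ and let $K$ be large. We claim that, with $r_K=cK^{-N-3}$, the $r_K$-traps in $B_{1/2}\times B_{1/2}$ lie within distance $C/K$ of a set $\Sigma$ of dimension at most $N$. The set $\Sigma$ belongs to a semi-algebraic family depending only on $N$ and $k$.

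Take $m=N+1$, $\delta=K^{-N-3}$ and $\theta=(-h,\xi)/\delta$, so that $P_\theta=P+\la\xi,\cdot\ra-h$. If $|h|>\max_{B_1}|P|+2$, then $X=0$ is a multiplier. Choose $\mu$ so that Lemma~\ref{field}(ii) applies for all other $h$ and all $\xi\in B_{1/2}$. Let $\pi$ be the projection on the variable $\theta$, and write $\delta\pi(a)=(-h(a),\xi(a))$. Define
\[
\Sigma=\big\{(x,\xi(a));\ x\in\R^N,\ a\in Z^{N+1},\ \pi\text{ is injective on }T_a,\ (1,x)\perp\pi(T_a)\big\}.
\]
When $a$ lies in the $j$-dimensional set $Z^j\setminus Z^{j-1}$, the admissible $x$ form an affine space of dimension $N-j$ or the empty set. Hence $\dim\Sigma\le N$.

Let $(\bar x,\xi)\in B_{1/2}\times B_{1/2}$ be an $r_K$-trap, with corresponding level $h$. Let $j$ be the least index such that $\dist(b,Z^j)\le K^{N+2-j}$. By the last assertion of Lemma~\ref{field}, $j\le N+1$. Let $a\in Z^j$ be nearest to $b$. Then $\|\xi-\xi(a)\|\le\delta\|a-b\|\le1/K$. If $j=0$, then $(\bar x,\xi(a))\in\Sigma$ and we are done.

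If $j\ge1$, the minimality of $j$ shows that $t=\frac12K^{N+3-j}$ satisfies
\[
K\le t\le\dist(a,Z^{j-1}),\qquad 1+\|a-b\|\le4t/K .
\]
By Lemma~\ref{field}(i), every unit vector $v\in T_a$ has $\|v^\theta\|\ge1/2$. In particular $\pi$ is injective on $T_a$.

Suppose that one of these vectors satisfies $-\la v^\theta,(1,\bar x)\ra\ge A/K$, where $A$ is a large constant. On $B(\bar x,1/K)$, Lemma~\ref{field}(ii) then gives
\[
\la X,\nabla P_\theta\ra\ge\delta t/K-C|P_\theta|\ge\delta-C|P_\theta|.
\]
With $r_K=\delta/C$, the field $r_KX/C$ is a multiplier of size $r_K$ and gain $r_K^2$. This contradicts the choice of $h$.

Therefore $|\la w,(1,\bar x)\ra|\le2A\|w\|/K$ for all $w\in\pi(T_a)$. The orthogonal projection $(\alpha,x')$ of $(1,\bar x)$ on $\pi(T_a)^\perp$ is thus within $2A/K$ of $(1,\bar x)$. Then $(x'/\alpha,\xi(a))\in\Sigma$ and $\|x'/\alpha-\bar x\|\le C/K$, which proves the claim.

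\textbf{Step 2.} The part of $\Sigma$ in a fixed ball can be covered by $CK^N$ balls of radius $1/K$. Here $C$ depends only on the family, by the entropy bound for semi-algebraic sets \cite[Chapter~5]{YC}.

Now let $\sigma$ be arbitrary and consider an $\ell$-box with center $(x_0,\xi_0)$. Apply Step 1 to the polynomial
\[
z\longmapsto\frac{P(x_0+2\ell z)+2\ell\la\xi_0,z\ra}{4\sigma\ell^2}.
\]
We find that the $2\ell r_K$-traps in this box are covered by $C_*K^N$ $(\ell/K)$-boxes, with $C_*$ independent of $K$.

Fix $K$ with $K^\eta\ge C_*$. Iterate from $\ell=1$ as long as $2\ell r_K\ge r$. The $r$-traps are then covered by $K^{(N+\eta)i}$ boxes of size $K^{-i}$, where $K^{-i}$ is comparable to $r$ up to factors depending on $K$. The result follows.
\end{proof}

\section{Inertial dynamics as dissipative trajectories}\label{dyn}

\subsection{A common framework}

Let $\T$ be a bounded closed interval of $\R$ or of $\mathbb Z$, endowed with the Lebesgue or the counting measure. For $a\le b$ in $\T$ and $I=[a,b]$, we put $|I|=b-a$, and $\int_I=\int_a^b$ denotes the integral over $[a,b)$. Note that $\meas I\le|I|+1$. Our standing assumption on a solution of \eqref{HB} or \eqref{NM} is the following.
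\begin{itemize}
\item[(H)] For some $\gamma\in(0,1]$, the friction takes its values in $[\gamma,2\gamma]$ on $\T$. Moreover $u,u'$, respectively $x_n,y_n$, remain in $B_R$ on $\T$.
\end{itemize}

\begin{defi}\label{diss}
A map $y:\T\to B_R$ is a \emph{dissipative trajectory} for $G$ with friction $\gamma$ if there are functions $E$, $q$, $D$ on $\T$, continuous when $\T$ is a real interval, with the following properties for all $a\le b$.
\begin{itemize}
\item[(D1)] $|E|\le C$, $\ |E-G(y)|\le Cq^2$, $\ \|\nabla G(y)\|\le Cq$, $\ D\ge\gamma q^2$, and $\int_a^bD\le C(E(a)-E(b))$.
\item[(D2)] $\|y(b)-y(a)\|\le C\int_a^bq$.
\item[(D3)] For every $\rho>0$ and every $1$-Lipschitz map $X:y([a,b])\to B_\rho$,
\[
\int_a^b\la X(y),\nabla G(y)\ra\le C\Big(\int_a^b(q^2+\rho\gamma q)+\rho q(a)+\rho q(b)\Big).
\]
\end{itemize}
\end{defi}

\begin{prop}[\textbf{The second-order system is dissipative}]\label{ode}
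Let $G\in C^2$. Under \emph{(H)}, a solution of \eqref{HB} is a dissipative trajectory with $q^2=\|u'\|^2+\|\nabla G(u)\|^2$ and $D=\gamma q^2$. The constants depend only on $N$, $R$ and $\|G\|_2$.
\end{prop}

\begin{proof}
Let $M$ bound $\|\nabla^2G\|$ on $B_R$. As in \cite{HJ98,BBJ}, we take
\[
E=G(u)+\tfrac12\|u'\|^2+\lambda\la\nabla G(u),u'\ra,\qquad\text{here with }\lambda=\gamma/(2M+4).
\]
Young's inequality gives $E'\le-\frac\gamma2\|u'\|^2-\frac\lambda2\|\nabla G(u)\|^2$, and (D1) follows. Property (D2) is clear. The map $X\circ u$ is Lipschitz, with $\|(X\circ u)'\|\le\|u'\|$ almost everywhere. We obtain (D3) by integrating
\[
\la X(u),\nabla G(u)\ra=-\la X(u),u'\ra'+\la(X\circ u)',u'\ra-\gamma(t)\la X(u),u'\ra.\qedhere
\]
\end{proof}

In the discrete case the step must not depend on the friction, and this requires a more accurate energy.

\begin{prop}[\textbf{Nesterov's method is dissipative}]\label{nest}
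Let $G\in C^4$. There is $s_0>0$, depending only on $N$, $R$ and $\|G\|_4$, with the following property. If $s\le s_0$ and \emph{(H)} holds, the sequence $(y_n)$ of \eqref{NM} is a dissipative trajectory with
\[
q^2=\|y_n-x_n\|^2+\|s\nabla G(y_n)\|^2,\qquad D=\gamma\|y_n-x_n\|^2+\|s\nabla G(y_n)\|^2 .
\]
The constants depend only on $N$, $R$, $\|G\|_4$ and $s$.
\end{prop}

\begin{proof}
Put $f=sG$ and $\tau=\|f\|_4\le1$. Consider one step and drop the index $n$. A prime denotes the value at $n+1$, and $\Delta$ denotes the increment. Write
\[
g=\nabla f(y),\quad H=\nabla^2f(y),\quad v=y-x,\quad w=v-g,\quad d=y'-y,\quad e=g'-g .
\]
With $\beta=\gamma_n$, the scheme reads $v'=(1-\beta)w$ and $d=v'-g$. All these vectors are bounded, and $v$, $v'$, $d$ have norm at most $\|w\|+\|g\|$. In Steps 1 and 2 the constants depend only on $N$ and $R$.

\textbf{Step 1.} Let
\[
\mathcal R=\|g\|^2+\|e\|^2+\beta\|w\|^2+\|w\|^4,
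\]
and write $\simeq$ for equality up to $O(\tau\mathcal R)$. Note that $(\|g\|+\|e\|)(\|w\|+\|g\|)^2\le C\mathcal R$. We have
\begin{align*}
\Delta f(y)&\simeq\la g,d\ra+\tfrac12\la e,d\ra-\tfrac1{12}(H'-H)(d,d),\\
\Delta\tfrac12\|v\|^2&=-\la g,w\ra-\tfrac12\|g\|^2-\beta(1-\tfrac\beta2)\|w\|^2,\\
\Delta\la g,v\ra&=\la e,d\ra+\la e,g\ra-\|g\|^2-\beta\la g,w\ra,\\
\Delta\tfrac12\|g\|^2&=\la e,g\ra+\tfrac12\|e\|^2,\\
\Delta H(v,v)&=(H'-H)(v',v')+H(v'-v,v'+v)\simeq(H'-H)(d,d)-2\la e,g\ra,\\
\Delta H(g,v)&=(H'-H)(g',v')+H(e,v')+H(g,v'-v)\simeq\|e\|^2 .
\end{align*}
The first line is the corrected trapezoidal rule, which is exact for cubics. The last two lines use $\|H'-H\|\le C\tau\|d\|$, $Hd=e+O(\tau\|d\|^2)$ and
\[
v'=d+g,\qquad v'-v=-g-\beta w,\qquad v'+v=2d+3g+\beta w .
\]
Define
\[
\Phi=f(y)+\tfrac12\|v\|^2-\tfrac12\la g,v\ra+\tfrac13\|g\|^2+\tfrac1{12}H(v,v)-H(g,v).
\]
Since $\la g,d\ra=(1-\beta)\la g,w\ra-\|g\|^2$, summation gives
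\[
\Delta\Phi\simeq-\|g\|^2-\tfrac\beta2\la g,w\ra-\beta(1-\tfrac\beta2)\|w\|^2-\tfrac23\|e\|^2 .
\]
As $0\le\beta\le1$, it follows that
\[
\Delta\Phi\le-\tfrac12\|g\|^2-\tfrac38\beta\|w\|^2-\tfrac23\|e\|^2+C_1\tau\mathcal R .
\]

\textbf{Step 2.} The term $\|w\|^4$ in $\mathcal R$ is absorbed thanks to the boundedness of $y$. For $\Psi=\|v\|^2\la y,v\ra$,
\begin{align*}
\Delta\Psi&=\|v'\|^2\la d,v'\ra+\big\la y,\|v'\|^2v'-\|v\|^2v\big\ra\\
&\ge\|w\|^4-C\big(\|g\|\|w\|^2+\|g\|^2+\beta\|w\|^2\big)\ge\tfrac12\|w\|^4-C\big(\|g\|^2+\beta\|w\|^2\big).
\end{align*}
Let $\mathcal E=\Phi-2C_1\tau\Psi$. For small $\tau$ we obtain
\begin{equation}\label{en}
\Delta\mathcal E\le-\tfrac14(\|g\|^2+\beta\|w\|^2)\le-\tfrac1{12}(\|g\|^2+\beta\|v\|^2),\qquad cq^2\le\mathcal E-f(y)\le Cq^2 .
\end{equation}
The last lower bound holds because the form $\frac12\|v\|^2-\frac12\la g,v\ra+\frac13\|g\|^2$ is positive definite.

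\textbf{Step 3.} With $E=\mathcal E/s$, \eqref{en} gives (D1). Property (D2) follows from $\|d\|\le\|v\|+2\|g\|$. For (D3), sum the identity
\[
\la X(y),g\ra=-\Delta\la X(y),v\ra+\la X(y')-X(y),v'\ra-\beta\la X(y),w\ra.\qedhere
\]
\end{proof}

\begin{rmk}[\textbf{Boundedness is automatic for coercive potentials}]\label{coer}
Let $G$ be coercive and start at rest at a point $y_0$. Choose $R$ large, with $\{G\le G(y_0)+2\}\subset B_{R-1}$. If $s$ is small and $2R\|\xi\|\le1$, the trajectories driven by $G_\xi$ satisfy the bounds in (H) for all times and all frictions.

For \eqref{HB} this follows from the decay of $G_\xi(u)+\frac12\|u'\|^2$. For \eqref{NM}, suppose that the bounds hold up to time $n$. Then \eqref{en} gives $\mathcal E_n\le\mathcal E_0\le s(G_\xi(y_0)+1)$. Hence $y_n\in B_{R-1}$ and $q_n^2\le Cs$, so $x_{n+1}$ and $y_{n+1}$ lie in $B_R$.
\end{rmk}

\subsection{The virial inequality and quiet intervals}

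In this subsection $y$ is a dissipative trajectory. Constants depend only on those of Definition~\ref{diss} and Theorem~\ref{sard}.

\begin{lem}[\textbf{Virial inequality}]\label{vir}
Let $I\subset\T$ be an interval with $|I|\ge12/\gamma$ on which $|E-h|\le\Delta$. If $G$ has a multiplier on $y(I)$ at level $h$, of size $\rho$ and gain $\kappa$, then
\[
\kappa\le C_0\big(\Delta+\rho\sqrt{\gamma\Delta/|I|}\big).
\]
\end{lem}

\begin{proof}
Let $L=|I|$. We may assume $\kappa\ge\Delta$. By (D1), $\int_Iq^2\le C\Delta/\gamma$. So there are times $a$ and $b$, in the first and in the last third of $I$, at which $q^2\le C\Delta/(\gamma L)$. On $I$ we have $\la X(y),\nabla G(y)\ra\ge\kappa-\Delta-Cq^2$. Then (D3) and the Cauchy--Schwarz inequality give
\[
\frac L3(\kappa-\Delta)\le C\Big(\frac\Delta\gamma+\rho\sqrt{\gamma\Delta L}+\rho\sqrt{\frac{\Delta}{\gamma L}}\Big).
\]
Divide by $L$ and use $\gamma L\ge1$.
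\end{proof}

We call an interval \emph{$\delta$-quiet} if $E$ varies by at most $\delta$ on it. On such an interval $\int D\le C\delta$.

\begin{lem}[\textbf{Most times are quiet}]\label{occ}
Let $G\in C^k$ with $k\ge2$. Let $I\subset\T$ be an interval such that $y(I)$ lies in a ball of radius $\ell$. Let $0<\rho\le\ell$ and $\rho^k\le\delta\le1$. Then $I$ is covered by at most $M(\ell/\rho)^N$ $\delta$-quiet intervals together with a set of measure at most
\[
C\Big(\frac\ell\rho\Big)^N\Big(\frac{\gamma\rho^2}\delta+\frac1\gamma\log\frac2\delta\Big).
\]
The constants $M$ and $C$ do not depend on $I$, $\ell$, $\rho$, $\delta$ or $\gamma$.
\end{lem}

\begin{proof}
Take $F$ from Theorem~\ref{sard} with $S=y(I)$. Add the point $0$ to $F$, so that $\dist(E,F)\le C$ on $I$. Since $E$ is nonincreasing, the times at which it lies in a given closed interval form an interval. Fix $A\ge1$ with $(C_0+1)/A\le c/2$, where $c$ is the constant of Theorem~\ref{sard}.

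The levels within $A\delta$ of $F$ are covered by $C\,\#F$ intervals of length $\delta$. These give the quiet intervals.

Every other value of $E$ satisfies $\Delta\le\dist(E,F)\le2\Delta$ for one of at most $C\log(2/\delta)$ numbers $\Delta=2^iA\delta$, $i\ge0$. For each $\Delta$, these values are covered by $C\,\#F$ intervals $[h-\Delta/A,h+\Delta/A]$ with $\dist(h,F)\ge\Delta$. Let $J\subset I$ be the corresponding interval of time. Either $|J|<12/\gamma$, or Lemma~\ref{vir} gives
\[
c\Delta-\delta\le C_0\big(\Delta/A+\rho\sqrt{\gamma\Delta/|J|}\big).
\]
In the second case, since $\delta\le\Delta/A$, we get $|J|\le C\gamma\rho^2/\Delta$. Thus $\meas J\le C(1/\gamma+\gamma\rho^2/\Delta)$ in both cases. Summing over $J$ and $\Delta$ proves the lemma.
\end{proof}

\section{Complexity results}\label{res}

The bounds below do not depend on the length of $\T$. They control the total time spent at non-stationary states, and hence also the time of first arrival at a stationary one.

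\begin{thm}[\textbf{Unperturbed dynamics}]\label{plain}
Let $G\in C^k(\R^N)$, assume \emph{(H)}, and for $0<\eps\le1$ set
\[
\Theta=\gamma\,\eps^{-1-\frac{N-1}{k-1}}+\gamma^{-1}\eps^{-\frac N{k-1}}\log\frac2\eps .
\]
\begin{itemize}
\item[(i)] If $k\ge2$, solutions of \eqref{HB} satisfy
\[
\meas\big\{t\in\T;\ \|u'(t)\|+\|\nabla G(u(t))\|\ge\eps/\gamma\big\}\le C\Theta .
\]
\item[(ii)] If $k\ge4$ and $s\le s_0$, solutions of \eqref{NM} satisfy
\[
\#\big\{n\in\T;\ \|\nabla G(y_n)\|\ge\eps/\sqrt\gamma\big\}\le C\Theta .
\]
\end{itemize}
The constant $C$ depends only on $N$, $k$, $R$, $\|G\|_k$ and, in \emph{(ii)}, on $s$.
\end{thm}

\begin{proof}
By Propositions~\ref{ode} and~\ref{nest}, both sets are contained in $\{D\ge c\eps^2/\gamma\}$. Apply Lemma~\ref{occ} with $\ell=R$, $\rho=\eps^{1/(k-1)}$ and $\delta=\rho^k$. The set left out of the quiet intervals has measure at most $C\Theta$. In each of the $C\rho^{-N}$ quiet intervals, Chebyshev's inequality bounds the measure of $\{D\ge c\eps^2/\gamma\}$ by $1+C\gamma\delta/\eps^2=1+C\gamma\rho^{2-k}$. The total is at most $C\Theta$.
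\end{proof}

We now turn to the main theorem.

\begin{thm}[\textbf{Acceleration for every smooth potential}]\label{main}
Let $G\in C^\infty(\R^N)$, $R\ge1$ and $\alpha>0$. In the discrete case, fix a step $s$ smaller than a threshold depending only on $N$, $R$ and $\|G\|_4$. There are $\eta,\eps_0>0$ such that the following holds for $0<\eps\le\eps_0$.

Let $\xi$ be uniformly distributed in $B_{\eps/2}$. With probability at least $1-\eps^\eta$, every solution of \eqref{HB} or \eqref{NM} for the potential $G_\xi$ which satisfies \emph{(H)} with $\gamma=\sqrt\eps$ obeys
\[
\meas\{t\in\T;\ \|\nabla G(u(t))\|\ge\eps\}\le\eps^{-\frac12-\alpha},
\]
respectively
\[
\#\{n\in\T;\ \|\nabla G(y_n)\|\ge\eps\}\le\eps^{-\frac12-\alpha}.
\]
The number $\eta$ depends only on $N$ and $\alpha$. The number $\eps_0$ depends on $G$ only through $\|G\|_k$, for some $k=k(N,\alpha)$.
\end{thm}

\begin{proof}
Choose $\eta\in(0,\frac1{N+5})$ with $(3N+8)\eta\le\alpha$, and an integer $k\ge1+4/\eta$. The solution, which we denote by $y$, is a dissipative trajectory for $G_\xi$, with constants independent of $\xi$ and $\eps$. Let $M$ be the constant of Lemma~\ref{occ}, and fix $K\ge2$ with $K^\eta\ge M$. Put
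\[
\sigma=\gamma^2=\eps,\qquad\rho=\eps^\eta,\qquad\nu=\eps^{-(N+3)\eta},\qquad r_i=\frac{\rho}{3\nu}K^{-i},\qquad\delta_i=(c_1\gamma r_i)^2 .
\]
The small constant $c_1\in(0,1)$ is chosen in Step 2. Let $m$ be the first index with $r_m\le\eps$. For small $\eps$ we have $m\le C\log(1/\eps)$ and $K^m\le K/\eps$. Moreover $r_i\ge\eps/K$ for $i\le m$, so that
\begin{equation}\label{small}
\rho^{k-1}\le\eps^4\le\delta_i\qquad(0\le i\le m).
\end{equation}

\textbf{Step 1: most perturbations have few traps.}
Cover $B_R$ by $C\rho^{-N}$ balls $B(x_l,\rho)$ with $x_l\in B_R$. Let $P_l$ be the Taylor polynomial of $G$ at $x_l$ of degree $k-1$. By Proposition~\ref{traps}, the $r_i$-traps of all the $P_l$ in $B_R\times B_\sigma$ are covered by $C\rho^{-N}r_i^{-N-\eta}$ $r_i$-boxes.

The second factor of such a box contains $\xi$ with probability at most $(2r_i)^N$. So the expected number of boxes whose second factor contains $\xi$ is at most $C\eps^{-(N+1)\eta}$. By Markov's inequality, this number is at most $\nu$ for all $i\le m$, outside an event of probability $C\eps^{2\eta}\log(1/\eps)\le\eps^\eta$.

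We fix $\xi$ outside that event. For each $i\le m$, the points $\bar x\in B_R$ such that $(\bar x,\xi)$ is an $r_i$-trap of some $P_l$ then lie in at most $\nu$ balls of radius $r_i$.

\textbf{Step 2: quiet intervals are confined.}
We claim that if $I$ is $\delta_i$-quiet, then $y(I)$ lies in a ball of radius $3\nu r_i$.

Cut $I$ into consecutive windows of length $\lceil12/\gamma\rceil$, followed by a shorter remainder. By (D1), (D2) and the Cauchy--Schwarz inequality, the displacement within any of these pieces is at most $C\sqrt{\delta_i}/\gamma=Cc_1r_i$. This is at most $r_i$ for small $c_1$.

Let $J$ be a window. Let $\bar x$ and $h$ be the values of $y$ and $E$ at its first instant, and choose $l$ with $\bar x\in B(x_l,\rho)$. Suppose that $(\bar x,\xi)$ is not an $r_i$-trap of $P_l$. By \eqref{taylor}, the corresponding multiplier at level $h$ is also a multiplier for $G_\xi$ on $y(J)$, of size $r_i$ and gain
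\[
\sigma r_i^2-C\eps^4\ge\sigma r_i^2/2 .
\]
Lemma~\ref{vir} gives
\[
\sigma r_i^2/2\le C_0\big(\delta_i+r_i\gamma\sqrt{\delta_i}\big)\le2C_0c_1\sigma r_i^2,
\]
which is false if $c_1<1/(4C_0)$.

Hence every window starts in one of the $\nu$ balls of Step 1. Consecutive starting points are at most $r_i$ apart, so the centers of consecutive balls are at most $3r_i$ apart. All the centers visited are therefore within $3(\nu-1)r_i$ of the first one. Every point of $y(I)$ is within $3r_i$ of one of these centers, and the claim follows. If there is no window, the claim is immediate.

\textbf{Step 3: descent through the scales.}
Apply Lemma~\ref{occ} to $\T$, with $\ell=R$, the radius $\rho$ and $\delta=\delta_0$. This is allowed by \eqref{small}. We obtain $C\rho^{-N}$ $\delta_0$-quiet intervals, and a remaining set of measure at most $C\rho^{-N}\nu^2/\gamma$.

Now let $I$ be a $\delta_i$-quiet interval with $i<m$. By Step 2 we may apply Lemma~\ref{occ} to $I$, with both radii equal to $3\nu r_i\le\rho$ and with $\delta=\delta_{i+1}$. This covers $I$ by at most $M$ $\delta_{i+1}$-quiet intervals and a set of measure at most
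\[
C\Big(\frac{\gamma\nu^2r_i^2}{\delta_{i+1}}+\frac1\gamma\log\frac1\eps\Big)\le\frac{C\nu^2}\gamma .
\]
We repeat this operation down to $i=m$. At each stage the number of intervals is at most
\[
C\rho^{-N}M^m\le C\rho^{-N}K^{\eta m}\le C\eps^{-(N+1)\eta}.
\]

Finally, $\|\nabla G(y)\|\ge\eps$ implies $\|\nabla G_\xi(y)\|\ge\eps/2$, hence $D\ge c\gamma\eps^2$ by (D1). In a $\delta_m$-quiet interval this happens on a set of measure at most $1+C\delta_m/(\gamma\eps^2)\le C$. Altogether, for small $\eps$,
\[
\meas\{\|\nabla G(y)\|\ge\eps\}\le C\eps^{-(N+1)\eta}\,\frac{\nu^2}\gamma\log\frac1\eps\le\eps^{-\frac12-(3N+8)\eta}.\qedhere
\]
\end{proof}

\begin{rmk}[\textbf{Optimality}]
The exponent $1/2$ in Theorem~\ref{main} cannot be lowered by any choice of friction. Take $G(x)=2\eps\la e_1,x\ra$, whose norms $\|G\|_k$ are bounded uniformly in $\eps$, and start at rest at the origin. In both dynamics the speed at time $t$ is at most $C\eps t$. The trajectory thus remains in $B_1$ for a time $c\eps^{-1/2}$, and none of its points is $\eps$-stationary.
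\end{rmk}

\section{Consequences}\label{cons}

In this section $G\in C^\infty(\R^N)$ is coercive, trajectories start at rest at a given point, and $s$ is small and fixed. By Remark~\ref{coer}, the bounds in (H) hold for all times.

\begin{cor}[\textbf{The convex exponents hold without convexity}]
Let $\alpha>0$ and let $\eps$ be small enough.
\begin{itemize}
\item[(i)] Run \eqref{NM} on $G_\xi$ with $\gamma_n=\sqrt\eps$, where $\xi$ is uniform in $B_{\eps/2}$. With probability tending to $1$ as $\eps\to0$, all but $\eps^{-1/2-\alpha}$ of the points $y_n$ are $\eps$-stationary for $G$.
\item[(ii)] Run \eqref{NM} on $G$ itself with $\gamma_n=\eps^{2/3}$. Then all but $\eps^{-2/3-\alpha}$ of the points $y_n$ are $\eps$-stationary.
\end{itemize}
\end{cor}

\begin{proof}
Item (i) is Theorem~\ref{main}. For (ii), use Theorem~\ref{plain}(ii) with $k$ large and with $\eps^{4/3}$ in place of $\eps$.
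\end{proof}

\begin{cor}[\textbf{Constant friction}]
Let $\gamma>0$ be constant and let $\alpha>0$. A solution of \eqref{HB} spends a total time $O(\eps^{-1-\alpha})$ in the set $\{\|u'\|+\|\nabla G(u)\|\ge\eps\}$.
\end{cor}

\begin{proof}
Rescale time so that $\gamma=1$, and apply Theorem~\ref{plain}(i) with $k$ large.
\end{proof}

\begin{cor}[\textbf{Vanishing friction}]\label{van}
Let $0\le p<1$ and $\alpha>0$. Take $\gamma(t)=(1+t)^{-p}$ in \eqref{HB} and $\gamma_n=(1+n)^{-p}$ in \eqref{NM}. Outside a set of times of density zero,
\[
\|u'(t)\|+\|\nabla G(u(t))\|\le t^{-1+\alpha},\qquad\|\nabla G(y_n)\|\le n^{-1-\frac p2+\alpha}.
\]
\end{cor}

\begin{proof}
We may assume $\alpha<1-p$. On $\T=[T,2T]$, (H) holds with $\gamma=(1+2T)^{-p}$. Apply Theorem~\ref{plain} with $\eps=\gamma(2T)^{-1+\alpha}$. The stated inequalities hold on $\T$ outside a set of measure at most
\[
CT^{\frac{2N}{k-1}}\big(T^{1-\alpha}+T^p\log T\big),
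\]
which is $o(T)$ for large $k$. It remains to sum over dyadic values of $T$.
\end{proof}

\begin{rmk}
Two questions are left open. We do not know whether the random perturbation can be removed from Theorem~\ref{main}. Our argument also does not cover the frictions of order $1/t$, that is, the case $p=1$ of Corollary~\ref{van}.
\end{rmk}

\appendix
\section{Appendix: uniformly Lipschitz stratifications}

A \emph{stratification} of a closed semi-algebraic set $Z\subset\R^n$ is a filtration $Z^0\subset Z^1\subset\dots\subset Z^{\dim Z}=Z$ by closed semi-algebraic sets, in which each $Z^j\setminus Z^{j-1}$ is empty or a $C^1$ manifold of dimension $j$. Here $Z^{-1}=\emptyset$. Let $\Pi_a$ be the orthogonal projection on the tangent space $T_a$. A vector field $V$ is \emph{tangent on $Z^j$} if $V(a)\in T_a$ for all $a\in Z^j$. We assume that $Z^0\ne\emptyset$.

Let $j\ge1$ and $a\in Z^j\setminus Z^{j-1}$. List in decreasing order the indices $i<j$ such that $\dist(a,Z^i)<\dist(a,Z^{i-1})$. The last of them is $0$. Let $a_1,\dots,a_p$ be points nearest to $a$ in the corresponding sets $Z^i$, and put
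\[
\rho_l=\|a-a_l\|,\qquad Q_0=\mathrm{Id},\qquad Q_l=\Pi_{a_1}\cdots\Pi_{a_l}.
\]
Thus $\rho_1=\dist(a,Z^{j-1})$ and the $\rho_l$ increase.

\begin{thm}[Halupczok--Yin \cite{HY}]\label{HYthm}
Every semi-algebraic family of closed sets of constant dimension has a semi-algebraic family of stratifications with the following property. There is a constant $C$, the same for the whole family, such that for $0\le l<p$,
\[
\|(\mathrm{Id}-\Pi_a)Q_l\|\le C\frac{\rho_1}{\rho_{l+1}},\qquad\|(\Pi_a-\Pi_{a'})Q_l\|\le C\frac{\|a-a'\|}{\rho_{l+1}},
\]
for all $a$ as above and all $a'\in Z^j\setminus Z^{j-1}$ with $\|a-a'\|\le\rho_1$.
\end{thm}

This is \cite[Theorem~1.3.5]{HY}, in the form (3) of their definition of uniformly Lipschitz stratifications, with $c=2$. The two inequalities are their conditions (m1) and (m2) for the chains $a,a_1,\dots,a_l$ and $a,a',a_1,\dots,a_l$. The first inequality is trivial when $l=0$.

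The next lemma is the extension property of Mostowski and Parusi\'nski \cite{Mo,Par}. We include its proof because we need the constant to be uniform.

\begin{lem}\label{ext}
Let $i\ge1$, $z\in Z^i\setminus Z^{i-1}$ and $0<t\le\dist(z,Z^{i-1})$, and let $v\in T_z$ be a unit vector. There is a $C$-Lipschitz field $V$ on $\R^n$, tangent on $Z$, with $V(z)=tv$. The constant $C$ depends only on the family.
\end{lem}

\begin{proof}
The field $(t-\|\cdot-z\|)_+v$ is $1$-Lipschitz, vanishes on $Z^{i-1}$ and equals $tv$ at $z$. We modify it successively for $j=i,\dots,\dim Z$. By Kirszbraun's extension theorem, it suffices to prove the following. If $W$ is $L$-Lipschitz on $\R^n$ and tangent on $Z^{j-1}$, then $\widetilde W(a)=\Pi_aW(a)$ is $CL$-Lipschitz on $Z^j$. Note that this operation does not change the value at $z$.

Let $a=a_0\in Z^j\setminus Z^{j-1}$. We have $W(a_l)=\Pi_{a_l}W(a_l)$ for $l\ge1$, and $W(a_p)=0$. Hence
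\[
W(a)=\sum_{l=0}^{p-1}Q_l\big(W(a_l)-W(a_{l+1})\big),\qquad\|W(a_l)-W(a_{l+1})\|\le2L\rho_{l+1}.
\]
Theorem~\ref{HYthm} now gives
\[
\|W(a)-\widetilde W(a)\|\le CL\dist(a,Z^{j-1}),\qquad\|(\Pi_a-\Pi_{a'})W(a)\|\le CL\|a-a'\|,
\]
the second for $a'\in Z^j$ with $\|a-a'\|<\dist(a,Z^{j-1})$. For such $a'$, the second estimate gives $\|\widetilde W(a)-\widetilde W(a')\|\le CL\|a-a'\|$. For any other $a'\in Z^j$, both points are within $2\|a-a'\|$ of $Z^{j-1}$, and the first estimate gives the same bound. On $Z^{j-1}$ we have $\widetilde W=W$.
\end{proof}

\end{document}
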